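\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\ee}{\mathrm e}

\title[Bourget's hypothesis for arbitrary orders]{Bourget's hypothesis for arbitrary orders\\ and the magnetic spectrum of the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourget's hypothesis, proved by Siegel, states that Bessel functions of distinct non-negative integer orders have no common zero besides the origin. For real orders differing by an integer, common zeros do occur. We prove that, for every complex number $\nu$, no three of the functions $J_{\nu+m}$, $m\in\Z$, vanish at the same non-zero point. Apart from the identity $J_{-n}=\pm J_n$, two of them can do so only if $\nu$ is transcendental. It follows that the Aharonov--Bohm eigenvalues of the disc have multiplicity at most three, whatever the flux. For a constant magnetic field of any strength, we show that every Dirichlet or Neumann eigenvalue of the disc which is not a Landau level has multiplicity at most two. This bound is sharp.
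\end{abstract}

\maketitle

\section{Introduction}

In his 1866 study of the vibrations of a circular membrane, Bourget~\cite{Bo} conjectured that the Bessel functions $J_0,J_1,J_2,\ldots$ have pairwise disjoint sets of positive zeros. Equivalently, the Dirichlet eigenvalues of the disc have no multiplicity beyond that forced by symmetry. Siegel~\cite{Si} proved this in 1929; see also \cite[\S15.28]{Wa}. His argument has two steps. By the three-term recurrence, a common zero is a root of a Lommel polynomial, and hence is algebraic. By the theory of $E$-functions, the non-zero zeros of $J_\nu$ are transcendental when $\nu$ is rational.

Three lines of later work are relevant here.

\begin{itemize}
\item[(i)] \emph{Other boundary value problems.} Lvovsky and Mangoubi~\cite{LM} combined elimination in recurrences with the Siegel--Shidlovskii theorem to bound the multiplicities of the clamped circular plate. As in Bourget's problem, the orders are integers and the eigenvalue is the only unknown.

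\item[(ii)] \emph{Real orders.} When the order varies continuously, zeros of different Bessel functions cross, so that Bourget's hypothesis does not extend as it stands. Common zeros in this setting were studied by Benton and Knoble~\cite{BK} and by Petropoulou, Siafarikas and Stabolas~\cite{PSS}. For counting results on Bessel zeros and a conjecture of Schanuel type, see Binyamini, Kiro, Kozma and Pila~\cite{BKKP}.

\item[(iii)] \emph{Irrational parameters.} By Galochkin's criterion~\cite{Ga}, the normalized Bessel series of irrational algebraic order is not an $E$-function. The classical results on such series, which go back to Osgood~\cite{Os} and Sprind\v zuk~\cite{Sp}, give irrationality or linear independence over restricted number fields; see also~\cite{FN}. They do not suffice for Siegel's argument, in which the degree of the putative common zero is unbounded.
\end{itemize}

In this article we determine how far Bourget's hypothesis can fail for an arbitrary order. We also treat its analogue for the disc in a constant magnetic field. Both problems have two unknowns, the eigenvalue and a continuous parameter. To our knowledge, no bound for the multiplicities that is uniform in these two quantities was available in either case.

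\subsection{Common zeros of Bessel functions}

The vanishing of $J_\nu(x)$ or $J'_\nu(x)$ at a point $x\ne0$ does not depend on the determination of $x^\nu$. Our first result is the following.

\begin{thm}\label{thm:bessel}
Let $\nu\in\C$ and $x\in\C^\times$. There are at most two integers $m$ such that $J_{\nu+m}(x)=0$. If there are two, say $m_1$ and $m_2$, then
\begin{itemize}
\item[-] either $\nu$ and $x$ are both transcendental,
\item[-] or $\nu\in\Z$ and $\nu+m_1=-(\nu+m_2)$.
\end{itemize}
The same statements hold for the equation $J'_{\nu+m}(x)=0$.
\end{thm}

There are positive real numbers $\nu$ for which $J_\nu$ and $J_{\nu+6}$ have a common positive zero; see Section~\ref{sec:remarks}. Thus the bound is optimal.

Non-integer orders arise when a magnetic flux $2\pi\phi$ passes through the centre of the unit disc. The resulting Aharonov--Bohm operator is $(-i\nabla-\phi\nabla\theta)^2$, with the Friedrichs condition at the centre. In polar coordinates, its eigenspaces are spanned by functions $J_{|m-\phi|}(xr)\ee^{im\theta}$, $m\in\Z$. Integer values of $\phi$ give back Bourget's problem.

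\begin{coro}\label{coro:AB}
Let $\phi\in\mathbb R\setminus\Z$. With either the Dirichlet or the Neumann boundary condition, every Aharonov--Bohm eigenvalue of the disc has multiplicity at most three. If $\phi$ is algebraic, it has multiplicity at most two.
\end{coro}

\subsection{The disc in a constant magnetic field}

For $B>0$, consider on the unit disc the operator
\[
\mathcal L_B:=\Bigl(-i\nabla-\frac B2(-x_2,x_1)\Bigr)^2 .
\]
Its eigenvalue curves, indexed by the angular momentum $m\in\Z$, cross one another as $B$ varies. Saint-James~\cite{SJ} found an algebraic relation satisfied at the crossings of the lowest Neumann curves of momenta $m$ and $m+1$. We refer to Helffer and L\'ena~\cite{HL} for the Neumann problem and to Baur and Weidl~\cite{BW} for the Dirichlet problem. The \emph{Landau levels} are the numbers $(2k+1)B$, where $k\geq0$ is an integer.

\begin{thm}\label{thm:magnetic}
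Let $B>0$, and fix the Dirichlet or the Neumann boundary condition. Let $\lambda$ be an eigenvalue of $\mathcal L_B$ which is not a Landau level.
\begin{itemize}
\item[\rm(a)] The multiplicity of $\lambda$ is at most two.
\item[\rm(b)] The numbers $B$ and $\lambda$ are not both algebraic.
\item[\rm(c)] If $\lambda$ is double, with angular momenta $m_1$ and $m_2$, then either $B$ and $\lambda$ are both transcendental, or $B$ is an even integer and $m_1+m_2=-B$.
\end{itemize}
\end{thm}

Thus three eigenvalue curves never meet away from the Landau levels. For the Dirichlet problem, this restriction matters only for countably many fields.

\begin{coro}\label{coro:dirichlet}
Let $B>0$ be such that $B/2$ is not an algebraic integer. Then all the Dirichlet eigenvalues of $\mathcal L_B$ have multiplicity at most two. If moreover $B$ is algebraic, for instance if $B=1$, they are all simple.
\end{coro}

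We do not obtain a uniform bound at the Landau levels themselves, and we do not know whether multiplicity three occurs in Corollary~\ref{coro:AB}.

\subsection{Organization of the paper}

Section~\ref{sec:method} describes the method and states its arithmetic input, Theorem~\ref{thm:values}. Section~\ref{sec:elim} carries out the elimination step. Section~\ref{sec:zero} contains a zero estimate, which is used in Section~\ref{sec:values} to prove Theorem~\ref{thm:values}. The results above are deduced in Section~\ref{sec:proofs}.

\subsection{Notation and definitions}

We write $\Qb$ for the field of complex algebraic numbers and $\C_p$ for the completed algebraic closure of $\Q_p$, with $|p|_p=1/p$. The \emph{house} of an algebraic number is the largest modulus of its conjugates. We set $(a)_n:=a(a+1)\cdots(a+n-1)$. For a function of $(a,z)$, a prime denotes $\partial_z$. Finally,
\[
\cR:=\bigoplus_{i,l\ge0}\Z\,\binom ai\frac{z^l}{l!}\subset\Q[a,z].
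\]
This is a ring containing $\Z[a,z]$, and it is stable under $\partial_z$ and $a\mapsto a+1$.

\section{Siegel's argument with two unknowns}\label{sec:method}

\subsection{The two steps}

A coincidence between two indices gives one polynomial equation in the two unknowns. Three indices give two equations. If the two polynomials are coprime, both unknowns are algebraic. For Bessel functions, coprimality is easy. For a constant field there is a family of parabolas that could be common components, and it has to be excluded separately.

It then remains to rule out algebraic points. The functions involved are expressed through the series
\[
F(a,z):=\sum_{n\ge0}\frac{z^{2n}}{n!\,(a)_n}
\qquad\text{and}\qquad
G(a,z):=\sum_{n\ge0}\frac{(a)_n}{n!^2}\,z^n .
\]
In particular,
\begin{equation}\label{eq:JF}
J_{a-1}(x)=\frac{(x/2)^{a-1}}{\Gamma(a)}\,F(a,ix/2).
\end{equation}

\begin{thm}\label{thm:values}
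Let $\alpha\in\Qb$ and $\zeta\in\Qb^\times$. Let $f=F$ and $\alpha\notin\Z_{\le0}$, or let $f=G$ and $\alpha\notin\Z$. Then $f(\alpha,\zeta)$ and $f'(\alpha,\zeta)$ are linearly independent over $\Qb$.
\end{thm}

This is classical for rational $\alpha$. We know of no published reference for irrational $\alpha$, and we give a complete proof.

\subsection{The parameter as a variable}

For irrational $\alpha$, the Taylor coefficients of $f(\alpha,z)$ have denominators too large for Siegel's construction. We therefore keep $a$ as an indeterminate and take the auxiliary polynomials in $\cR$, following Fel'dman's use of binomial polynomials (see~\cite{FN}). The vanishing conditions can be tested at positive integers $a$, where the denominators are those of $E$-functions.

The contiguity relation carries a putative linear dependence from $\alpha$ to $\alpha+1,\alpha+2,\ldots$. As a result, Shidlovskii's determinant \cite[Chap.~3]{Sh} vanishes to high order at many points $(\alpha+k,\zeta)$. We show that its height is too small for this. The principle is that of Roth's lemma~\cite{Ro}. The irrationality of $\alpha$ enters through the number of roots of its minimal polynomial modulo primes, as in the work of Chebyshev and Nagell~\cite{Na} on prime factors of polynomial values.

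\section{The elimination step}\label{sec:elim}

\subsection{Notation}

Throughout this section, we fix $\epsilon\in\{0,1\}$ and one of two cases, called (D) and (N). Set
\[
d_m:=X+m\quad(m\in\Z),\qquad e_n:=W+\epsilon nX\quad(n\in\tfrac12+\Z).
\]
We call a non-zero complex sequence $(y_m)_{m\in\Z}$ \emph{admissible at} $(X,W)\in\C^2$ if it satisfies a recurrence
\begin{equation}\label{eq:rec}
p_my_{m-1}+q_my_{m+1}=d_my_m,
\qquad p_m,q_m\in\C^\times,\quad q_mp_{m+1}=e_{m+1/2}.
\end{equation}
No two consecutive terms of such a sequence vanish. An integer $m$ is a \emph{node} if
\[
y_m=0\ \text{ in case (D)},\qquad
p_my_{m-1}=q_my_{m+1}\ \text{ in case (N)}.
\]
In case (N), both sides then equal $d_my_m/2$.

Let $m_1<m_2$ be integers, and set $g:=m_2-m_1$ and $\bar m:=(m_1+m_2)/2$. Let $I:=\{m_1+1,\ldots,m_2-1\}$ in case (D), let $I:=\{m_1,\ldots,m_2\}$ in case (N), and let $s:=|I|$. Consider the tridiagonal matrix indexed by $I$ whose row $m$ has the entries $-p_m,d_m,-q_m$. In case (N), we halve its first and last diagonal entries. Its determinant is a polynomial $K(\mathbf d,\mathbf e)$ in the $d_m$ and the products $e_{m+1/2}=q_mp_{m+1}$. Substituting the above expressions, we obtain a polynomial
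\[
S_{m_1,m_2}\in\Q[X,W].
\]
If $m_1$ and $m_2$ are nodes, then $(y_m)_{m\in I}$ is a non-zero vector in the kernel of the matrix. Hence
\begin{equation}\label{eq:nodes}
S_{m_1,m_2}(X,W)=0 .
\end{equation}
For $\epsilon=0$, case (D) gives the Lommel polynomials. For $\epsilon=1$ and $g=1$, case (N) gives the relation of Saint-James.

\subsection{The leading terms of a factor}

Give $X$ weight $1$ and $W$ weight $2$. For a non-zero polynomial $C$, let $C_0$ be its homogeneous part of highest weight, and let $C_1$ be the part of weight one less.

The polynomial $K$ is homogeneous of weight $s$ when the $d_m$ have weight $1$ and the $e_n$ weight $2$. The highest part of $S_{m_1,m_2}$ is therefore obtained by taking all $d_m=X$ and all $e_n=W$. Up to a non-zero constant, it equals
\begin{equation}\label{eq:top}
U(X,W)=\prod_{j\in I-m_1}\Bigl(X-2\sqrt W\cos\frac{\pi j}g\Bigr).
\end{equation}
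Indeed, for $p_m=q_m=\sqrt W$, the $j$th factor corresponds to the kernel vector with entries $\sin(\pi j(m-m_1)/g)$ in case (D) and $\cos(\pi j(m-m_1)/g)$ in case (N). Thus $U$ is squarefree, and the leading coefficient of $S_{m_1,m_2}$ in $X$ is a constant.

\begin{lem}\label{lem:factor}
Set $\partial:=\partial_X+\epsilon X\partial_W$. Every factor $C\in\C[X,W]$ of $S_{m_1,m_2}$ satisfies $C_1=\bar m\,\partial C_0$. In particular, if $X-\xi$ divides $S_{m_1,m_2}$ for some $\xi\in\C$, then $\xi=-\bar m\in\Z$.
\end{lem}

\begin{proof}
Write $S:=S_{m_1,m_2}$ and
\[
d_m=(X+\bar m)+(m-\bar m),\qquad
e_n=(W+\epsilon\bar mX)+\epsilon(n-\bar m)X .
\]
Expand $K$ in powers of the second summands. Each of them lowers the weight by at least one. The linear terms cancel, because $K$ is invariant under reversal of the order of the indices. Hence $S$ agrees with $S_0(X+\bar m,W+\epsilon\bar mX)$ up to terms of weight at most $s-2$. This gives $S_1=\bar m\,\partial S_0$.

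If $S=CE$, it follows that
\[
(C_1-\bar m\,\partial C_0)E_0+(E_1-\bar m\,\partial E_0)C_0=0 .
\]
Since $S_0=C_0E_0$ is squarefree, $C_0$ divides $C_1-\bar m\,\partial C_0$. The latter has smaller weight, so it is zero. For $C=X-\xi$ we get $\xi=-\bar m$. Moreover, $X$ then divides $U$, so that $g$ is even and $\bar m\in\Z$.
\end{proof}

\subsection{Coprimality}

\begin{prop}\label{prop:coprime}
If $m_1<m_2\le m_3<m_4$, then $S_{m_1,m_2}$ and $S_{m_3,m_4}$ are coprime. Consequently, their common zeros belong to $\Qb^2$.
\end{prop}

\begin{proof}
Let $C$ be a non-constant common factor. The two intervals have different midpoints, so Lemma~\ref{lem:factor} gives $\partial C_0=0$ and $C_1=0$. As a non-constant factor of $U$, the polynomial $C_0$ has positive degree in $X$. This is a contradiction if $\epsilon=0$.

Assume that $\epsilon=1$. The kernel of $\partial$ is $\C[X^2-2W]$. Since $C_0$ is homogeneous and squarefree, we may assume that
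\[
C=X^2-2W+\gamma-\tfrac14
\]
for some $\gamma\in\C$. We shall prove that such a polynomial can divide $S_{m_1,m_2}$ only if $m_1<0<m_2$. This cannot hold for both intervals.

By~\eqref{eq:top}, $g$ is a multiple of $4$. On the curve $C=0$, we have
\[
\frac{e_n}{d_{n-1/2}\,d_{n+1/2}}=\frac{1+\delta_n}2,
\qquad
\delta_n:=\frac{\gamma-n^2}{(X+n)^2-\frac14}.
\]
As $X\to\infty$,
\[
\delta_n=(\gamma-n^2)(X^{-2}-2nX^{-3})+O(X^{-4}).
\]
Dividing row $m$ of the matrix by $d_m$, we see that $K$ vanishes when all the $d_m$ are replaced by $1$ and the $e_n$ by $(1+\delta_n)/2$.

This value of $K$ is the determinant of a symmetric tridiagonal matrix with off-diagonal entries $-\sqrt{(1+\delta_n)/2}$. When all the $\delta_n$ are zero, the kernel of this matrix is the line spanned by
\[
\varphi_m=\sin\frac{\pi(m-m_1)}4\ \text{ in case (D)},\qquad
\varphi_m=\cos\frac{\pi(m-m_1)}4\ \text{ in case (N)}.
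\]
Its adjugate is then a non-zero multiple of $(\varphi_m\varphi_{m'})_{m,m'}$. Expanding the determinant to first order in the $\delta_n$, we obtain
\[
\sum_n\omega_n\delta_n=O(X^{-4}),\qquad \omega_n:=\varphi_{n-1/2}\,\varphi_{n+1/2},
\]
where $n$ runs over the half-integers with $n\pm\frac12\in I$. The numbers $\omega_n$ are non-negative, and at least two of them are positive. The coefficients of $X^{-2}$ and $X^{-3}$ give
\[
\sum_n\omega_n(n^2-\gamma)=\sum_n\omega_n\,n(n^2-\gamma)=0 .
\]
The first relation shows that $\gamma=r^2$ with $r>0$. The two relations together give
\[
\sum_n\omega_n(n-r)^2(n+r)=\sum_n\omega_n(n+r)^2(n-r)=0 .
\]
If $m_1\ge0$, the first of these sums is positive. If $m_2\le0$, the second is negative. Hence $m_1<0<m_2$, as required.
\end{proof}

\section{A zero estimate}\label{sec:zero}

This section is devoted to the following result.

\begin{prop}\label{prop:zero}
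Let $\alpha\in\Qb\setminus\Q$ and $\zeta\in\Qb^\times$. Let $c$ be a positive integer and $0<\eta\le1$. The following holds for every sufficiently large integer $N$. Suppose that $\Delta\in\cR$ satisfies:
\begin{itemize}
\item[\rm(a)] its degrees in $a$ and in $z$ are at most $cN$;
\item[\rm(b)] $|\Delta(a,z)|\le\ee^{cN}$ for all complex $a,z$ with $|a|,|z|\le2N$;
\item[\rm(c)] $\partial_z^j\Delta(\alpha+k,\zeta)=0$ for all integers $0\le j,k\le\eta N$.
\end{itemize}
Then $\Delta=0$.
\end{prop}

In this section, implied constants depend only on $\alpha,\zeta,c,\eta$. We set $M:=cN$, and $v$ runs over the places of $\Q$.

\subsection{A height for polynomials in $z$}

Set $r_\infty:=N$, $r_p:=p^{-1/(p-1)}$ for $p\le M$, and $r_p:=1$ for $p>M$. By Mertens' theorem,
\begin{equation}\label{eq:radii}
\sum_v\log r_v=O(1).
\end{equation}
For $Q=\sum q_lz^l\in\C_p[z]$, set $\|Q\|_p:=\max_l|q_l|_pr_p^l$. For $Q\in\C[z]$, let $\|Q\|_\infty$ be the Mahler measure of $Q(Nz)$. These quantities are multiplicative. For non-zero $Q\in\Q[z]$, set
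\[
h(Q):=\sum_v\log\|Q\|_v .
\]
Let $\mu\in\Z[z]$ be the minimal polynomial of $\zeta$. We have
\begin{equation}\label{eq:hz}
h(Q)\ge-O(\deg Q),\qquad h(\mu)\ge\log N-O(1).
\end{equation}
For the first bound, keep only the leading term of $Q$ at each place, and use the product formula and~\eqref{eq:radii}. For the second, use $\|\mu\|_\infty\ge N$ and $\|\mu\|_p\ge|\mu(0)|_p$, where $\mu(0)\neq0$.

\subsection{A height for polynomials in $a$}

Set $\Omega_\infty:=\{a\in\C:|a|\le N\}$. For $p\le M$, let $\Omega_p\subset\C_p$ be the union of the discs $|a-j|_p\le1/p$, $0\le j<p$. For $p>M$, let $\Omega_p$ be the closed unit disc of $\C_p$.

\begin{lem}\label{lem:padic}
There are numbers $b_p\ge1$, equal to $1$ for $p>M$, with $\sum_p\log b_p=O(N)$ and the following property. If $Q\in\cR$ has partial degrees at most $M$ and $a\in\Omega_p$, then $\|Q(a,\cdot)\|_p\le b_p$.
\end{lem}

\begin{proof}
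For $l\le M$ we have $\|z^l/l!\|_p\le1$. Let $i\le M$. If $p>M$, then $|\binom ai|_p\le1$. If $p\le M$, at least $\lfloor i/p\rfloor$ of the numbers $a,a-1,\ldots,a-i+1$ have absolute value at most $1/p$. Since $\operatorname{ord}_p(i!)-\lfloor i/p\rfloor\le i/(p(p-1))$, we may take $b_p:=p^{M/(p(p-1))}$.
\end{proof}

For a non-zero polynomial $\Phi(a)$, let $h^*_\infty(\Phi)$ be the logarithm of the Mahler measure of $\Phi(Na)$. Writing $|\cdot|_p$ also for the Gauss norm, set
\[
h^*_p(\Phi):=\frac1p\sum_{j=0}^{p-1}\log|\Phi(j+pa)|_p\quad(p\le M),
\qquad
h^*_p(\Phi):=\log|\Phi|_p\quad(p>M).
\]
Each $h_v^*$ turns products into sums, and
\begin{equation}\label{eq:sup}
h^*_v(\Phi)\le\log\sup_{a\in\Omega_v}|\Phi(a)|_v .
\end{equation}
For non-zero $\Phi\in\Q[a]$, set $h^*(\Phi):=\sum_vh^*_v(\Phi)$. For $k\in\Z$, let $\pi_k\in\Q[a]$ be the monic minimal polynomial of $\alpha+k$. These polynomials are pairwise distinct, as their traces show.

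\begin{lem}\label{lem:ha}
We have $h^*(\Phi)\ge-O(\deg\Phi)$. Moreover, $h^*(\pi_k)\ge\log N-O(1)$, uniformly in $k$.
\end{lem}

\begin{proof}
By the product formula, we may assume that $\Phi$ is monic. Consider a linear factor $a-\beta$ over $\C$ or $\C_p$. Then $h^*_\infty(a-\beta)\ge\log N$, and $h^*_p(a-\beta)\ge0$ for $p>M$. For $p\le M$,
\[
h^*_p(a-\beta)=\frac1p\sum_{j=0}^{p-1}\log\max\bigl(|j-\beta|_p,1/p\bigr).
\]
At most one $j$ satisfies $|j-\beta|_p<1$. So this quantity is at least $-(\log p)/p$, and it is non-negative if there is no such $j$. The first assertion follows from Mertens' theorem.

Outside a finite set of primes depending only on $\alpha$, the polynomial $\pi_0$ is $p$-integral and separable modulo $p$. Let $\rho(p)$ be its number of roots in $\mathbb F_p$, and set $\rho(p):=\deg\pi_0$ at the remaining primes. At most $\rho(p)$ roots of $\pi_k$ in $\C_p$ lie at distance less than $1$ from $\Z$. Hence
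\[
h^*(\pi_k)\ge(\deg\pi_0)\log N-\sum_{p\le M}\rho(p)\frac{\log p}p .
\]
For an irreducible polynomial, the last sum equals $\log M+O(1)$. This is Mertens' theorem for the field $\Q(\alpha)$; see~\cite{Na}. Since $\deg\pi_0\ge2$, the second assertion follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero}}

Assume that $\Delta\ne0$. Set $H:=\lfloor\eta N/2\rfloor$ and
\[
\Delta_{j,k}(a,z):=\partial_z^j\Delta(a+k,z)\in\cR\qquad(0\le j,k\le H).
\]
By Cauchy's inequality, $|\Delta_{j,k}|\le j!N^{-j}\ee^{cN}\le\ee^{cN}$ for $|a|,|z|\le N$. By~(c), for $0\le k'\le H$, the polynomial $\Delta_{j,k}(\alpha+k',z)$ is divisible by $(z-\zeta)^{H+1}$.

\subsubsection{The common factor}

Let $D$ be the monic greatest common divisor of the $\Delta_{j,k}$ in $\Q(a)[z]$, and let $C$ be a monic irreducible factor of $D$. Since $C$ divides $\Delta(a+k,z)$ and its first $H$ derivatives, $C(a-k,z)^{H+1}$ divides $\Delta$ for $0\le k\le H$. For large $N$ we have $(H+1)^2>M$, so two of the polynomials $C(a-k,z)$ coincide. The coefficients of $C$ are thus periodic rational functions, hence constants. Therefore $D\in\Q[z]$, and $\Delta_{j,k}/D\in\Q[a,z]$.

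Choose an integer $0\le a_1\le M$ with $\Delta(a_1,\cdot)\ne0$. By (a), (b) and the maximum principle, $|\Delta(a_1,z)|\le c^M\ee^{cN}$ for $|z|\le N$. Together with Lemma~\ref{lem:padic}, this gives $h(\Delta(a_1,\cdot))\le O(N)$. By~\eqref{eq:hz}, the multiplicity of $\mu$ in $\Delta(a_1,\cdot)$ is $O(N/\log N)$. Since $D$ divides $\Delta(a_1,\cdot)$, we have, for large $N$,
\begin{equation}\label{eq:ordD}
\operatorname{ord}_\zeta D\le H/2 .
\end{equation}

\subsubsection{The resultant}

Set $Q_1:=z^H\Delta/D$, and let $s$ be its degree in $z$, so that $H\le s\le H+M$. Consider the combinations $V:=\sum t_{j,k}\Delta_{j,k}$ with rational coefficients. The polynomial $Q_1$ has at most $M+1$ distinct irreducible factors in $\Q(a)[z]$. Each of them divides $V/D$ only for $(t_{j,k})$ in a proper subspace. We may thus choose integers $0\le t_{j,k}\le M+1$ such that $Q_2:=V/D$ is coprime to $Q_1$ in $\Q(a)[z]$.

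Let $\Phi\in\Q[a]$ be the determinant of the Sylvester matrix of $Q_1$ and $Q_2$, both viewed as polynomials of formal degree $s$ in $z$. Then $\Phi\ne0$ and $\deg\Phi=O(N^2)$.

Let $0\le k\le H$. By~\eqref{eq:ordD}, both $Q_1(\alpha+k,z)$ and $Q_2(\alpha+k,z)$ vanish at $\zeta$ to order at least $H/2$. The Sylvester matrix therefore has corank at least $H/2$ at $a=\alpha+k$, and $\Phi$ vanishes there to order at least $H/2$. Lemma~\ref{lem:ha} now gives
\begin{equation}\label{eq:lower}
h^*(\Phi)\ge\tfrac12H^2\log N-O(N^2).
\end{equation}

For the upper bound, set $b_\infty:=(M+1)(H+1)^2\ee^{cN}$. For every $v$ and every $a\in\Omega_v$, we have
\[
\|Q_1(a,\cdot)\|_v\,\|Q_2(a,\cdot)\|_v\le r_v^H\,b_v^2\,\|D\|_v^{-2}.
\]
The substitution $z\mapsto rz$ multiplies the resultant by $r^{s^2}$. Apply it with $|r|_v=r_v$, and estimate the Sylvester determinant row by row. This yields
\[
|\Phi(a)|_v\le\kappa_v\,r_v^{-s^2}\bigl(r_v^H\,b_v^2\,\|D\|_v^{-2}\bigr)^s ,
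\]
with $\kappa_p=1$ and $\kappa_\infty=4^{s^2}$. At infinity, we used that the sum of the moduli of the coefficients of a polynomial of degree at most $s$ is at most $2^s$ times its Mahler measure. Summing over $v$, and using \eqref{eq:sup}, \eqref{eq:radii} and~\eqref{eq:hz}, we obtain
\[
h^*(\Phi)\le O(N^2)-2s\,h(D)\le O(N^2).
\]
For large $N$, this contradicts~\eqref{eq:lower}.\qed

\section{Values at algebraic points}\label{sec:values}

In this section we prove Theorem~\ref{thm:values}.

\subsection{The functional equations}

Set $\f:={}^{\rm t}(f,f')$. A direct computation gives
\begin{equation}\label{eq:system}
z\f'(a,z)=A(a,z)\f(a,z),\qquad
\f(a+1,z)=\beta(a,z)\Lambda(a,z)\f(a,z),
\end{equation}
where
\begin{align*}
A&=\begin{pmatrix}0&z\\4z&1-2a\end{pmatrix},&
\Lambda&=\begin{pmatrix}0&z\\4z&-2a\end{pmatrix},&
\beta&=\frac a{2z^2}&&\text{if }f=F,\\
A&=\begin{pmatrix}0&z\\a&z-1\end{pmatrix},&
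\Lambda&=\begin{pmatrix}a&z\\a&a+z\end{pmatrix},&
\beta&=\frac1a&&\text{if }f=G.
\end{align*}
More precisely, for $a\neq0$, the matrix $\beta\Lambda$ is a gauge transformation between the differential systems with parameters $a$ and $a+1$. The only finite singularity is $0$, so $\f(\alpha,\zeta)\ne0$.

\subsection{The rational case}

If $\alpha\in\Q$, then $f(\alpha,\cdot)$ and $f'(\alpha,\cdot)$ are $E$-functions~\cite{Si}. We use the following result of Beukers \cite[Cor.~1.4]{Be}. If $E$-functions are linearly independent over $\Qb(z)$ and form a solution of a first-order linear differential system over $\Qb(z)$, then their values at a non-zero algebraic point which is not a pole of the system are linearly independent over $\Qb$.

It thus suffices to show that $f'/f$ is not rational. Otherwise, $f$ would be an entire function of exponential type with finitely many zeros, so that $f=Q(z)\ee^{\theta z}$ for a polynomial $Q$. Since $f$ is not a polynomial, $\theta\ne0$. This is impossible for the even function $F$. For $G$, we would have $(\alpha)_n/n!=\theta^nq(n)$ for a polynomial $q$. As $(\alpha)_n/n!\sim n^{\alpha-1}/\Gamma(\alpha)$, this would force $\alpha\in\Z$.

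\subsection{Preliminary estimates}

Write $f=\sum_nu_n(a)z^n/n!$. For $f=G$, we have $u_n=\binom{a+n-1}n$. For $f=F$, the coefficients of odd index vanish and $u_{2n}=\binom{2n}n\big/\binom{a+n-1}n$. Given an integer $L\ge1$, set
\[
g_\ell:=f^{L-\ell}(f')^\ell=\sum_{n\ge0}v_{\ell,n}(a)\frac{z^n}{n!}\qquad(0\le\ell\le L).
\]

\begin{lem}\label{lem:coeff}
The following properties hold.
\begin{itemize}
\item[\rm(a)] If $\operatorname{Re}a\ge1$, then $|v_{\ell,n}(a)|\le2^{L(|a|+1)}(2L)^n$.
\item[\rm(b)] If $a$ is a positive integer, then $\operatorname{lcm}(1,\ldots,a+n)^L\,v_{\ell,n}(a)\in\Z$.
\item[\rm(c)] For every $n$, there is a non-zero $q_n\in\Q[a]$ such that all the $q_nv_{\ell,n'}$ with $n'\le n$ are polynomials of degree at most $(n+L)(1+\log L)$.
\end{itemize}
\end{lem}

\begin{proof}
For $\operatorname{Re}a\ge1$, we have $|u_n(a)|\le2^{|a|+n}$. For $F$ this follows from $|(a)_n|\ge n!$, and for $G$ from $\sum_n2^{-n}(|a|)_n/n!=2^{|a|}$. The multinomial formula gives~(a). It also gives~(b), since a non-zero binomial coefficient $\binom bn$ divides $\operatorname{lcm}(1,\ldots,b)$.

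For $G$, assertion (c) holds with $q_n=1$. For $F$, each $v_{\ell,n'}$ is a $\Q$-linear combination of fractions $1/((a)_{n_1}\cdots(a)_{n_L})$ with $n_1\ge\cdots\ge n_L$ and $\sum n_i\le n+L$. Then $n_i\le(n+L)/i$, and we take $q_n:=\prod_{i=1}^L(a)_{\lfloor(n+L)/i\rfloor}$.
\end{proof}

\subsection{The auxiliary function}

From now on, $\alpha$ is irrational. Assume, for a contradiction, that
\[
\f(\alpha,\zeta)=t_0\x_0,\qquad t_0\in\C^\times,
\]
where the two coordinates of $\x_0$ are algebraic integers. By~\eqref{eq:system}, this assumption passes from $\alpha$ to $\alpha+1$, so we may suppose that $\operatorname{Re}\alpha\ge1$. Let $\K$ be the number field generated by $\alpha$, $\zeta$ and the coordinates of $\x_0$, and set
\[
\tau:=4[\K:\Q]+3 .
\]
Fix $L$ so large that $L\ge2\tau\kappa$, where $\kappa:=\lceil3\tau(1+\log L)\rceil$. Let $N$ be a large integer. Implied constants may depend on all the data just fixed, but not on $N$.

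For $Q\in\C[a,z,Y_0,Y_1]$, let $\|Q\|$ be the sum of the moduli of the coefficients of $Q(2Na,2Nz,Y_0,Y_1)$. This norm is submultiplicative.

\begin{lem}\label{lem:aux}
There is a non-zero form $P\in\cR[Y_0,Y_1]$, homogeneous of degree $L$ in $Y_0,Y_1$ and of degree less than $N$ in each of $a$ and $z$, such that $\|P\|\le\ee^{O(N)}$ and
\[
R(a,z):=P(a,z,f,f')=\sum_{n\ge\tau N}w_n(a)\frac{z^n}{n!} .
\]
Moreover, $|w_n(a)|\le\ee^{O(N)}(2L+1)^n$ when $\operatorname{Re}a\ge1$ and $|a|\le2N$.
\end{lem}

\begin{proof}
We look for
\[
P=\sum_{\ell=0}^L\ \sum_{0\le i,l<N}p_{\ell,i,l}\binom ai\frac{z^l}{l!}\,Y_0^{L-\ell}Y_1^\ell,
\qquad p_{\ell,i,l}\in\Z .
\]
The coefficient of $z^n/n!$ in $R$ is
\begin{equation}\label{eq:wn}
w_n(a)=\sum_{\ell,i,l}p_{\ell,i,l}\binom ai\binom nl v_{\ell,n-l}(a).
\end{equation}
Let $n<\tau N$. By Lemma~\ref{lem:coeff}(c), $q_nw_n$ is a polynomial of degree less than $\kappa N$, provided that $N\ge L$. So $w_n$ vanishes identically as soon as it vanishes at $a=1,\ldots,\kappa N$.

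This gives $\tau\kappa N^2$ linear equations in $(L+1)N^2>2\tau\kappa N^2$ unknowns. Multiply them by $\operatorname{lcm}(1,\ldots,(\tau+\kappa)N)^L=\ee^{O(N)}$. By Lemma~\ref{lem:coeff}(a) and~(b), their coefficients become integers of size at most $\ee^{O(N)}$. Siegel's lemma provides a non-zero solution with $|p_{\ell,i,l}|\le\ee^{O(N)}$.

For $i,l<N$, we have $\|\binom ai\|=\binom{2N+i-1}i\le2^{3N}$ and $\|z^l/l!\|\le\ee^{2N}$. This bounds $\|P\|$. The bound for $w_n(a)$ follows from~\eqref{eq:wn} and Lemma~\ref{lem:coeff}(a).
\end{proof}

Let $\Theta$ be the derivation defined by $\Theta a=0$, $\Theta z=z$ and $\Theta\,{}^{\rm t}(Y_0,Y_1)=A\,{}^{\rm t}(Y_0,Y_1)$. Then
\[
(\Theta^jP)(a,z,f,f')=(z\partial_z)^jR .
\]
For $j\le N$, the form $\Theta^jP$ belongs to $\cR[Y_0,Y_1]$ and has degree at most $2N$ in each of $a$ and $z$. The polynomial $N!^2\,\Theta^jP$ has integer coefficients. In this range, each application of $\Theta$ multiplies the norm by at most $O(N)$, so that
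\begin{equation}\label{eq:theta}
\|\Theta^jP\|\le N^j\ee^{O(N)}\qquad(0\le j\le N).
\end{equation}

\subsection{Vanishing at the shifted parameters}

\begin{lem}\label{lem:vanish}
If $N$ is large and $0\le k\le N/L$, then $R(\alpha+k,z)$ vanishes at $z=\zeta$ to order greater than $N$.
\end{lem}

\begin{proof}
Define $\x_{k+1}:=\Lambda(\alpha+k,\zeta)\x_k$ and $t_{k+1}:=\beta(\alpha+k,\zeta)t_k$. By~\eqref{eq:system}, we have $\f(\alpha+k,\zeta)=t_k\x_k$. Both $|t_k|^{-1}$ and the houses of the coordinates of $\x_k$ are at most $N^k\ee^{O(N)}$. These coordinates have a common denominator at most $\ee^{O(N)}$.

For $0\le j\le N$, consider
\[
\xi:=(\Theta^jP)(\alpha+k,\zeta,\x_k)=t_k^{-L}\,\bigl((z\partial_z)^jR\bigr)(\alpha+k,\zeta)\in\K .
\]
The conjugates of $\alpha+k$ and $\zeta$ have modulus at most $2N$, and $Lk\le N$. By~\eqref{eq:theta}, the house of $\xi$ is at most $N^{2N}\ee^{O(N)}$. It also has a denominator at most $N^{2N}\ee^{O(N)}$. On the other hand, Lemma~\ref{lem:aux} gives
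\[
|\xi|\le N^N\ee^{O(N)}\sum_{n\ge\tau N}n^N\frac{\bigl((2L+1)|\zeta|\bigr)^n}{n!}
\le N^{-(\tau-2)N}\ee^{O(N)},
\]
because the ratio of consecutive terms of the sum is $O(1/N)$. If $\xi\ne0$, clearing the denominator and taking the norm yields
\[
1\le N^{4[\K:\Q]N-(\tau-2)N}\ee^{O(N)}=N^{-N}\ee^{O(N)},
\]
which is false for large $N$. Thus $\xi=0$ for all $j\le N$. Since $\zeta\ne0$, the lemma follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:values}}

Let $\Delta\in\cR$ be the determinant of the square matrix whose rows are the coefficient vectors of the binary forms $P,\Theta P,\ldots,\Theta^LP$. Its partial degrees are $O(N)$, and $\|\Delta\|\le\ee^{O(N)}$ by~\eqref{eq:theta}.

We first check that $\Delta\ne0$. Bessel's equation of integer order has differential Galois group $\mathrm{SL}_2(\C)$ over $\C(z)$; see~\cite{Ko}. Hence all its symmetric powers are irreducible. This property is preserved by rescaling $z$, by multiplying the solutions by $z^n\ee^{\theta z}$, and by rational gauge transformations. For $f=F$, it thus holds for the system~\eqref{eq:system} with $a\in\{1,2,\ldots\}$, by~\eqref{eq:JF}. For $f=G$, the system with $a=\frac12$ is obtained in this way from Bessel's equation of order $0$, in accordance with the identity $G(\frac12,z)=\ee^{z/2}J_0(iz/2)$. Using $\beta\Lambda$, we obtain the property for all $a\in\{\frac12,\frac32,\ldots\}$.

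Choose such a value $a_1$ with $P(a_1,\cdot)\ne0$. The forms $(\Theta^jP)(a_1,\cdot)$, $j\ge0$, span a non-zero $\Theta$-stable subspace of the $\C(z)$-space of binary forms of degree $L$. By irreducibility, they span the whole space. The first $L+1$ of them are therefore independent, and $\Delta(a_1,\cdot)\ne0$.

By Cramer's rule, each $\Delta g_\ell$ is a combination, with polynomial coefficients, of the functions $(z\partial_z)^jR$, $0\le j\le L$. One of $g_0$ and $g_L$ is non-zero at $(\alpha+k,\zeta)$. Lemma~\ref{lem:vanish} thus shows that $\Delta(\alpha+k,z)$ vanishes at $\zeta$ to order greater than $N-L$, for $0\le k\le N/L$. For large $N$, this contradicts Proposition~\ref{prop:zero} with $\eta=1/L$.\qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:bessel}}

Set $y_m:=J_{\nu+m}(x)$. The classical relations
\[
\frac x2\,(y_{m-1}+y_{m+1})=(\nu+m)y_m,\qquad y_{m-1}-y_{m+1}=2J'_{\nu+m}(x)
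\]
show that this non-zero sequence is admissible at $(X,W)=(\nu,x^2/4)$, with $\epsilon=0$. Its nodes are the solutions of $J_{\nu+m}(x)=0$ in case (D), and of $J'_{\nu+m}(x)=0$ in case (N).

If $\nu$ and $x$ are both algebraic, there is no node. This follows from~\eqref{eq:JF} and Theorem~\ref{thm:values}, after using $J_{-n}=\pm J_n$ for negative integer orders.

If $m_1<m_2<m_3$ were nodes, then $(\nu,x^2/4)$ would be a common zero of $S_{m_1,m_2}$ and $S_{m_2,m_3}$, by~\eqref{eq:nodes}. By Proposition~\ref{prop:coprime}, it would be an algebraic point, which is impossible.

Suppose now that $m_1<m_2$ are nodes. The leading coefficient of $S_{m_1,m_2}$ in $X$ is constant, so $\nu$ is algebraic over $\Q(x)$. Hence $x$ is transcendental. If $\nu$ is algebraic, the polynomial $S_{m_1,m_2}(\nu,W)$ has a transcendental root and must be zero. Then $X-\nu$ divides $S_{m_1,m_2}$, and Lemma~\ref{lem:factor} gives $\nu=-(m_1+m_2)/2\in\Z$.\qed

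\subsection{Proof of Corollary~\ref{coro:AB}}

Let $\nu\in(0,1)$ be congruent to $-\phi$ modulo $\Z$. The eigenvalues are positive. The multiplicity of $x^2$ is the number of integers $m$ such that $J_{|\nu+m|}$, or its derivative in the Neumann case, vanishes at $x$.

The sequences $y_m:=J_{\nu+m}(x)$ and $\tilde y_m:=(-1)^mJ_{-\nu-m}(x)$ satisfy the same recurrence, so both are admissible at $(\nu,x^2/4)$. We have to count the nodes $m\ge0$ of $y$ and the nodes $m<0$ of $\tilde y$. By Theorem~\ref{thm:bessel}, there are at most two of each kind, and at most one if $\nu$ is algebraic. If there were two of each kind, Proposition~\ref{prop:coprime} would make $\nu$ algebraic, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:magnetic}}

For a function $\psi(r)\ee^{im\theta}$, the eigenvalue equation reads
\begin{equation}\label{eq:radial}
-\psi''-\frac{\psi'}r+\Bigl(\frac mr-\frac{Br}2\Bigr)^2\psi=\lambda\psi .
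\end{equation}
The multiplicity of $\lambda$ is the number of $m\in\Z$ for which the solution regular at the origin satisfies $\psi(1)=0$, or $\psi'(1)=0$ in the Neumann case.

Set $a:=\frac12-\frac\lambda{2B}$. Since $\lambda$ is non-negative and is not a Landau level, $a\notin\Z$. The substitution $\psi=r^m\ee^{-Br^2/4}y(Br^2/2)$ turns~\eqref{eq:radial} into Kummer's equation $zy''+(m+1-z)y'-ay=0$. For both signs of $m$, the regular solution is given by the non-zero series
\begin{equation}\label{eq:ym}
y_m(z):=\sum_{n\ge\max(0,-m)}\frac{(a)_n\,z^n}{n!\,(n+m)!}.
\end{equation}
Comparing coefficients gives $y_{m-1}=zy_m'+my_m$ and $(m+1-a)y_{m+1}=y_m-y_m'$. At $z=B/2$, we deduce that
\begin{align*}
y_{m-1}+z(m+1-a)y_{m+1}&=(z+m)y_m,\\
y_{m-1}-z(m+1-a)y_{m+1}&=2zy_m'+(m-z)y_m=\ee^{z/2}\psi'(1).
\end{align*}
Since $z(m+1-a)=\lambda/4+(m+\frac12)z\neq0$, the sequence $(y_m(B/2))_m$ is admissible at
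\[
(X,W)=(B/2,\lambda/4),\qquad\text{with }\epsilon=1 .
\]
The multiplicity of $\lambda$ is its number of nodes, in case (D) or (N) respectively.

We have $y_0=G(a,z)$ and $y_{-1}=zG'(a,z)$. Suppose that $B$ and $\lambda$ are algebraic. By Theorem~\ref{thm:values}, these two numbers are linearly independent over $\Qb$. By the recurrence, so are $y_{m-1}$ and $y_m$ for every $m$. But a node satisfies $y_m=0$ or $2y_{m-1}=(z+m)y_m$. This contradiction proves~(b).

By~\eqref{eq:nodes} and Proposition~\ref{prop:coprime}, three nodes would make $B$ and $\lambda$ algebraic. This proves~(a).

Finally, let $m_1<m_2$ be nodes. Then $B$ is algebraic over $\Q(\lambda)$, so $\lambda$ is transcendental by~(b). If $B$ is algebraic, then $X-B/2$ divides $S_{m_1,m_2}$, and Lemma~\ref{lem:factor} gives $B/2=-(m_1+m_2)/2\in\Z$. This proves~(c).\qed

\subsection{Proof of Corollary~\ref{coro:dirichlet}}\label{sec:landau}

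By Theorem~\ref{thm:magnetic}, it suffices to show that no Landau level is a Dirichlet eigenvalue. Let $a=-k$ with $k\ge0$. If $m<-k$, the regular solution of~\eqref{eq:radial} is
\[
r^{|m|}\ee^{-Br^2/4}\sum_{n\ge0}\frac{(|m|-k)_n}{(|m|+1)_n}\frac{(Br^2/2)^n}{n!},
\]
which is positive at $r=1$. If $m\ge-k$, it is still given by~\eqref{eq:ym}. In that case $(-1)^k(k+m)!\,y_m$ is a monic polynomial with integer coefficients, so it does not vanish at $B/2$.\qed

\subsection{Remarks on the bounds}\label{sec:remarks}

Let $j_{\nu,s}$ be the $s$th positive zero of $J_\nu$. We have $j_{0,2}<6<j_{6,1}$. As $\nu\to\infty$, we have $j_{\nu,s}=\nu+c_s\nu^{1/3}+o(1)$ with $c_1<c_2$; see \cite[\S10.21(vii)]{DLMF}. By continuity, $j_{\nu,2}=j_{\nu+6,1}$ for some $\nu>0$. Thus the first alternative of Theorem~\ref{thm:bessel} occurs.

The bound of Theorem~\ref{thm:magnetic}(a) is attained as well. Let $\lambda_m(B)$ be the lowest Dirichlet eigenvalue of angular momentum $m$. As $B\to\infty$, the ratio $\lambda_m(B)/B$ tends to $1$ from above for each $m\ge0$; see~\cite{BW}. Moreover, $\lambda_{-1}=\lambda_1+2B$. Choose $B_0$ such that $3B<\lambda_{-1}(B)<5B$ for all $B\ge B_0$, and then choose $m>0$ with $\lambda_m(B_0)>5B_0$. The curves $\lambda_m$ and $\lambda_{-1}$ cross at some $B>B_0$, strictly between two Landau levels.

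For the Neumann problem, the test function $\ee^{-Br^2/4}$ shows that the lowest eigenvalue is less than $B$. It is double at the crossings of Saint-James~\cite{SJ,HL}, where the momenta are consecutive. By Theorem~\ref{thm:magnetic}(c), all the fields at which these crossings occur are transcendental.

Finally, by Section~\ref{sec:landau}, the Dirichlet multiplicity of $(2k+1)B$ is the number of integers $m\ge-k$ for which the Laguerre polynomial $L_k^{(m)}$ vanishes at $B/2$. It is at most $k$, since $L_k^{(m)}(B/2)$ has degree $k$ in $m$. The conclusion of Theorem~\ref{thm:values} fails for these polynomial solutions, and we do not know whether this multiplicity is bounded independently of $k$.

\end{document}
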